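# A Certified End-to-end Architecture for Collider Physics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an architecture in which a language-driven agent turns a Lagrangian into an exclusion region whose confidence level holds whatever the agent does. The agent performs the bulk simulation. It may be mistaken or adversarial, and it may have seen the data. A trusted kernel recomputes only $k$ events. We determine exactly which limits can be certified with $k$ trusted events, by any protocol. For Gaussian and Poisson analyses, ten events certify the standard 95% $\mathrm{CL}_s$ limit unchanged when $\mathrm{CL}_b\le 1/2$, and forty do so up to a $1\sigma$ excess. For a regular limit with exact coverage, the optimal loss is a factor $1+1/k$ to leading order. These numbers are independent of the luminosity and the selection efficiency, and the guarantee includes the Monte Carlo uncertainty for unbounded event weights. All results are analytical.

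---

Collider phenomenology connects a Lagrangian to a statement about data, most often that a region of parameter space is excluded at 95% confidence level. The statement passes through model building, event generation, showering, detector simulation and selection. An unnoticed error at any stage invalidates the confidence level.

Language-driven agents can now run this whole chain. ColliderAgent [1] reproduced eight literature results from prompts, checking its models for syntax, Hermiticity and loadability. Its authors also report occasional failed reproductions. Later systems add locked configurations [2], model-consistency tests [3], and validated tools with inspectable execution records [4]. In Collider-Bench [5], no agent reliably matched a physicist-supervised workflow, normalization was a recurring source of error, and 6% of 364 judged runs were flagged as fabricated. Establishing that a result is valid can still require repeating much of the study [4]. To our knowledge, none of these systems bounds the probability that its final exclusion is wrong.

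Random spot checks are a natural remedy. Interactive proofs certify a bounded mean to additive accuracy $\epsilon$ with $O(1/\epsilon)$ trusted evaluations [6,7]. The closest such work, by Couteau, Melissaris and Paris [8], treats delegated evaluation on random samples. Financial audits sample items in proportion to their reported values [9]. Used as a separate stage, a pass-or-fail check of $k$ events with failure probability $\delta$ weakens a limit by $\delta^{-1/k}$. Since $\delta$ must fit within the 5% error budget, this factor is at least $20^{1/k}\simeq1+3/k$. Collider applications also involve unbounded weights and event generators written by the agent itself.

In this work we make the audit part of the statistical test. This gives the end-to-end workflow of Ref. [1] a guarantee that holds for every agent. It also reduces the loss to the optimal $1+1/k$, and to zero for $\mathrm{CL}_s$ limits over a stated range of outcomes. We build on products of sample values as one-sided tests [10], on Good's weighted product of $p$-values [11], and on maximizing a combined $p$-value over an uncertain quantity [12,13]. The new results are the audit of an agent-supplied sampler, the exact characterization of certifiable limits, and its consequences for collider searches.

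**Certified Framework.** The architecture has three elements: a trusted kernel, an audit of the agent's event table, and an exclusion rule that accounts for the audit. Proofs are given in the Supplemental Material.

*Trusted Kernel.* The user fixes a specification: the Lagrangian with parameters $\theta$, the process, the parton densities, the shower and detector cards, the selection, and the statistical test. These are the items listed in the prompts of Ref. [1]. They define two functions:

- $f_\theta(x)\ge0$ is the luminosity times the differential signal cross section at the parton-level point $x$.
- $W(x,r)\ge0$ is the result of showering, simulating and selecting that event with random seed $r$. It is zero for a rejected event, and otherwise a prescribed weight of the bin that the event enters.

The signal yield, assumed finite, is

$$
s(\theta)=\int dx\,f_\theta(x)\,\mathbb E_r W(x,r). \tag{1}
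$$

The kernel evaluates $f_\theta W$ for one event at a time. It never integrates, and it uses none of the agent's model files. At tree level it can obtain $f_\theta$ directly from the Lagrangian [14].

Let $D$ denote the data. Let $\mathcal P_s$ be the set of data distributions compatible with yield $s$, including all nuisance parameters and signal shapes. The bin weights and the test are fixed independently of $D$.

*Audit Protocol.* The agent and a checker proceed in four steps.

1. The agent submits a sample size $N\ge k$, a phase-space map $T$ on the unit cube, and a claimed inverse $T^-$.
2. The checker draws independent uniform points $v_j$ and seeds $r_j$, for $j=1,\dots,N$. These define the true event weights
$$
Y_j=f_\theta(Tv_j)\,|\det DT(v_j)|\,W(Tv_j,r_j)\,\mathbf 1\{T^-Tv_j=v_j\}.
$$
3. The agent commits to a table of claimed weights $y_j(\theta)\ge0$, produced in any way.
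4. The checker draws $k$ indices $j_1,\dots,j_k$ without replacement, each with probability proportional to $y_j$. It computes $Y_j$ for these events only.

Let $R_\ell$ be the sum of the claimed weights not yet drawn before draw $\ell$. The *certified yield* is

$$
S(\theta)=\left[\prod_{\ell=1}^{k}\frac{R_\ell}{N-\ell+1}\,\frac{Y_{j_\ell}}{y_{j_\ell}}\right]^{1/k}. \tag{2}
$$

We set $S=0$ if fewer than $k$ claims are positive. In effect, $S$ is the claimed yield multiplied by the geometric mean of the audited ratios of true to claimed weight.

**Theorem 1.** *(a) For every agent and every $\theta$, $\mathbb E[S(\theta)^k\mid D]\le s(\theta)^k$.*

*(b) Suppose $\gamma Y_j\le y_j\le\rho\gamma Y_j$ for all $j$, for some $\gamma>0$ and $\rho\ge1$. Then $S\ge\bar Y/\rho$, where $\bar Y$ is the sample mean of the $Y_j$ after the $k-1$ largest are set to zero.*

Part (a) covers wrong vertices, wrong cuts, double counting, fabricated events and Monte Carlo fluctuations in one inequality. Part (b) shows that a correct agent loses only $k-1$ events from its sample.

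Normalization errors are corrected automatically. Suppose a model file doubles every coupling of a rate proportional to $g^4$. It is still well formed, Hermitian and loadable, yet it overstates the yield by a factor of 16. This factor cancels in Eq. (2).

*Exclusion and Repair.* The checker computes a threshold $c(D)\in[0,\infty]$ and excludes $\theta$ when $S(\theta)>c(D)$. The admissible thresholds are those satisfying

$$
\mathbb E_P\min\left\{1,\left(\frac{s}{c(D)}\right)^{k}\right\}\le\alpha
\quad\text{for all } s>0,\ P\in\mathcal P_s . \tag{3}
$$

**Theorem 2.** *If Eq. (3) holds, the protocol has two properties.*

*(i) For every agent and every $N\ge k$, the true parameter point is excluded with probability at most $\alpha$.*

*(ii) A correct agent excludes any point with $s(\theta)>c(D)$, with probability tending to one as $N\to\infty$.*

*Conversely, consider any interactive protocol that treats the kernel as a black box and calls it at most $k$ times to test a point. If it has properties (i) and (ii) for every kernel, then $c$ satisfies Eq. (3).*

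The probability in (i) is over the data and the protocol jointly. It concerns only the true point, so a scan over a continuum of parameters incurs no trials factor.

The agent may debug freely before the certified run is declared. Unlimited certified attempts are also possible. Attempt $n$ then uses fresh randomness, $nk$ audits and the threshold $2^{1/k}c(D)$. Property (i) holds for the union of all the regions so obtained.

**Physics Validation.** We now solve Eq. (3) in the settings that occur in collider searches. Let $p(D;s)$ be any valid $p$-value, meaning that $P(p(D;s)\le t)\le t$ for all $P\in\mathcal P_s$.

**Theorem 3.** *Fix $0<m<k$ and put $\alpha'=\alpha(1-m/k)$. Then*

$$
c(D)=\sup\left\{s\left[\frac{p(D;s)}{\alpha'}\right]^{1/m}:\ p(D;s)>\alpha'\right\} \tag{4}
$$

*satisfies Eq. (3), with $\sup\emptyset=0$. Suppose also that $p$ is smooth and nonincreasing in $s$, and that $-\partial\ln p/\partial\ln s\le m$ wherever $p>\alpha'$. Then $c(D)$ is the ordinary upper limit at level $\alpha'$.*

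We begin with a background-free search that observes no events, so that $p=e^{-s}$. For $k=100$ and $m=3.1$, the 95% limit moves from $2.996$ to $3.027$ signal events. For a rate proportional to $g^4$, the bound on $g$ changes by $0.26\%$.

We next turn to the $\mathrm{CL}_s$ prescription [15,16]. Its limit $u_{\rm CL}$ is the value of $s$ at which $p(D;s)=\alpha\,\mathrm{CL}_b$, where $\mathrm{CL}_b=p(D;0)$. The prescription is conservative, and its margin can absorb the entire audit. Write $\Phi$ and $\phi$ for the standard normal distribution function and density.

**Theorem 4.** *Let the test statistic be Gaussian with known variance, or a Poisson count with known background $b>0$. Put $q=1-m/k$ and $z=\Phi^{-1}(1-\alpha q)$, and suppose that*

$$
\frac{\phi(z)}{\alpha q}\left[z+\Phi^{-1}(q)\right]\le m. \tag{5}
$$

*Then the threshold $\max\{c,u_{\rm CL}\}$, with $c$ from Eq. (4), satisfies Eq. (3) and equals $u_{\rm CL}$ whenever $\mathrm{CL}_b\le q$.*

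For $\alpha=0.05$, Eq. (5) gives the following sufficient choices.

| Audited events $k$ | $m$ | Left side of Eq. (5) | Limit unchanged for | Gaussian range covered |
|---|---|---|---|---|
| 10 | 5 | 4.58 | $\mathrm{CL}_b\le0.50$ | no excess |
| 40 | 6 | 5.88 | $\mathrm{CL}_b\le0.85$ | up to $+1\sigma$ |
| 400 | 8 | 7.68 | $\mathrm{CL}_b\le0.98$ | up to $+2\sigma$ |

For larger excesses the threshold remains valid but may exceed $u_{\rm CL}$. The Gaussian case includes weighted sums of many bins. For independent Gaussian bins with a known signal shape, such a sum is sufficient for the signal strength.

The table does not depend on the selection efficiency $\varepsilon$, because the agent's table directs the audit to selected events. An unaided checker simulating $k$ unweighted events would see any selected event with probability at most $k\varepsilon$.

A limit with exact coverage has no margin to spend, and for it we obtain the sharp cost. Let $\mathcal P_s=\{P_s\}$, and let $u(D)$ be a limit with distribution $H(s,t)=P_s(u\le t)$. Assume that $H(s,s)=\alpha$, and that $\partial_tH$ is jointly continuous and positive near $t=s>0$. The Gaussian Neyman limit is an example.

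**Theorem 5.** *Fix $0<t_1<t_2$. Define $c_a=e^{a/k}\max\{u,t_1\}$ when $u\le t_2$, and $c_a=\infty$ otherwise. If $a>1$, then $c_a$ satisfies Eq. (3) for all large $k$. If $a<1$, then for all large $k$ no threshold $c\le c_a$ does.*

Together with Theorem 2, this shows that the optimal inflation over any fixed range of outcomes is $1+1/k+o(1/k)$.

As a final case we consider the mono-$\tau$ search for a $U_1$ leptoquark [17], the most demanding benchmark of Ref. [1]. With fermion masses neglected, the pure $t$-channel signal has weights

$$
y_j(g,M)=\frac{a_j\,g^4}{(|t_j|+M^2)^2},\qquad g^2=|g_cg_b|. \tag{6}
$$

Here $a_j$ is independent of $g$ and $M$, provided the sampler, the QCD scale choices and the bin weights are held fixed along the scan.

**Theorem 6.** *For a table of the form (6), the audits of all points with $g>0$ and $M_1\le M\le M_2$ can be arranged to involve at most $k[1+4\ln(M_2/M_1)]$ distinct events in expectation.*

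For masses from 750 to 5000 GeV this is less than $8.6\,k$. The whole continuous plane therefore needs on average at most 86 trusted shower and detector simulations per detector for $k=10$, or 344 for $k=40$. Rerunning the nine-point scan of Ref. [1] takes 90,000 per detector.

The Supplemental Material extends the audit to kinematic distributions, interfering signals and general multi-bin likelihoods, given a known bound on the event weights.

**Conclusion.** We have given an end-to-end architecture whose exclusions keep their confidence level for every agent, and we have characterized the limits that any $k$-event audit can certify. Tens of trusted events suffice for standard $\mathrm{CL}_s$ limits with no large excess.

The guarantee has definite boundaries. It is relative to the specification and the kernel. It does not show that the specification captures the user's intent, or that the detector card describes the experiment. It assumes exact arithmetic in the kernel, and we have not implemented or timed the protocol. It is also a statement about coverage rather than precision. At $k=10$, fake events that inflate a yield by 20% escape detection about 16% of the time, and such escapes are counted within $\alpha$.

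Only Eq. (1) and a valid $p$-value enter the coverage argument. It therefore applies equally to other searches whose signal is a nonnegative simulated rate.

---

# Supplemental Material

## I. Implementation of the audit

### The kernel and the sampler

The tree amplitude at one phase-space point follows from the classical field equations [14]. One inserts a sum of plane waves, one for each subset of external legs, and solves in order of increasing subset size. The source term for all legs but one, contracted with the last wave function, is the amplitude. This known construction needs no diagrams or exported model. Gauge fixing, widths and retained coupling orders belong to the specification. Our proofs use only that the kernel defines $f_\theta\ge0$ and $W\ge0$.

The space of points $x$ is a finite union of open subsets of $\mathbb R^d$, labelled by flavor and other discrete quantum numbers. The agent's programs $T$ and $T^-$ use arithmetic, smooth elementary functions and comparisons, and they run under a step limit.

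The cube thus splits into countably many Borel pieces, one for each execution path. On each piece, $T$ is the restriction of a $C^1$ map. The checker obtains its Jacobian by automatic differentiation. If either program fails, $Y=0$.

Multichannel generators fit this form. One adds a dummy coordinate in $(0,1)$ and maps each channel into a subinterval whose length is its channel weight at $x$.

**Lemma S1.** *For any submitted $T$ and $T^-$, $\mathbb EY_j\le s(\theta)$. Equality holds if the check $T^-Tv=v$ passes on a set whose image covers the support of the integrand of Eq. (1).*

*Proof.* Let $G=\{v:T^-Tv=v\}$. The map $T$ is injective on $G$, so the pieces of $G$ have disjoint images. The area formula [18] states that $\int_AF(Tv)|\det DT|\,dv=\int_{T(A)}F\,dx$ for $F\ge0$ and a $C^1$ map that is injective on the Borel set $A$. Apply it to each piece with $F=f_\theta\,\mathbb E_rW$ and sum:

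$$
\mathbb EY_j=\int_{T(G)}F\,dx\le s(\theta).\qquad\square
$$

### Proof of Theorem 1

Condition on $D$, $N$, $T$ and $T^-$. The $Y_j$ are then independent and identically distributed.

Condition further on the seeds and on the claimed table. An ordered tuple of distinct indices with positive claims is drawn with probability $\prod_\ell y_{j_\ell}/R_\ell$. This cancels the claims in Eq. (2), so

$$
\mathbb E[S^k\mid\text{seeds, table}]\le\frac{(N-k)!}{N!}\sum_{j_1,\dots,j_k\ \text{distinct}}Y_{j_1}\cdots Y_{j_k}. \tag{S1}
$$

The inequality arises only from adding the nonnegative terms whose tuples contain a zero claim. It also holds when $S=0$ by convention.

The right side is a U-statistic [19] that does not involve the table. By independence its expectation is $(\mathbb EY_1)^k$, which is at most $s^k$ by Lemma S1. This proves (a). Only the first moment of $Y$ has been used.

For (b), at most $k-1$ entries have been removed before any draw, so $R_\ell\ge\gamma N\bar Y$. Also $Y_{j_\ell}/y_{j_\ell}\ge1/(\rho\gamma)$ and $N-\ell+1\le N$. Each factor in Eq. (2) is therefore at least $\bar Y/\rho$. If fewer than $k$ claims are positive, then $\bar Y=0$ and the bound is trivial. $\square$

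### Proof of Theorem 2

*Sufficiency.* Let $s$ be the yield at the true point. If $s=0$, then $S=0$ almost surely and the point is not excluded. Otherwise Markov's inequality and Theorem 1(a) give

$$
\Pr(S>c(D)\mid D)\le\min\{1,(s/c(D))^k\}. \tag{S2}
$$

Averaging over $D$ proves (i).

A correct agent uses a fixed sampler that covers phase space and reports $y=Y$. Since $Y$ is integrable, $N^{-1}\sum_jY_j\to s(\theta)$ and $N^{-1}\max_jY_j\to0$ almost surely. Hence $\bar Y\to s(\theta)$, and Theorem 1(b) proves (ii).

*Necessity.* A general protocol is a sequence of randomized checkers indexed by $N$. Each sees $D$, exchanges arbitrary messages with the agent, and makes at most $k$ adaptive kernel calls. Property (i) is required for every kernel of yield $s$ and every $P\in\mathcal P_s$. Property (ii) is required for every kernel and every fixed $D$.

Fix $s>0$, $P\in\mathcal P_s$, and integers $L\ge2$ and $n\ge k$. Fix a density $f$ with integral $Ls$. Divide the seed range $r\in[0,1)$ into $Ln$ equal cells. For a set $A$ of cells, let the kernel have $W=\mathbf 1\{r\in A\}$. Its yield is $s|A|/n$.

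Choose the true set $A$ uniformly among sets of $n$ cells, independently of $D\sim P$. Every such kernel has yield $s$. Consider the following agent, which knows $A$ and $D$.

- If $c(D)<s$, it behaves correctly. It then obtains an exclusion with probability tending to one.
- If $s\le c(D)<Ls$, it sets $n'=\lfloor nc(D)/s\rfloor+1\le Ln$. It picks a uniformly random $A'\supset A$ with $n'$ cells, and behaves as the correct agent for the kernel $A'$.

In the second case, compare the real run with an imagined run that uses the same random choices but has kernel $A'$. That kernel has yield $sn'/n>c(D)$. There are finitely many sets $A'$, so the imagined run ends in exclusion with probability tending to one.

Given $D$ and $A'$, the set $A$ is a uniform $n$-element subset of $A'$, independent of the imagined run. The two kernels agree on $A$ and outside $A'$. The imagined run touches at most $k$ cells of $A'$, and the two runs coincide if all these cells lie in $A$. This has conditional probability at least

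$$
\prod_{\ell=0}^{k-1}\frac{n-\ell}{n'-\ell}\ \xrightarrow[n\to\infty]{}\ \left(\frac{s}{c(D)}\right)^k .
$$

By (i), the probability of exclusion is at most $\alpha$ for each $A$, and hence on average. Let $N\to\infty$, then $n\to\infty$, then $L\to\infty$, using bounded convergence at each step. The result is Eq. (3).

The function $f$ is the same for all these kernels. The bound therefore holds even if matrix elements are free. $\square$

### Repeated attempts

Condition on $D$ and on all earlier attempts, and apply Theorem 1(a) with $nk$ audits. Attempt $n$ excludes the true point with probability at most $2^{-n}(s/c)^{nk}$. For $s\le c$ these bounds sum to at most $(s/c)^k$. Hence Eq. (S2) holds for the union of all attempts, and (i) follows as before.

## II. Details on physics validation and additional results

### Proof of Theorem 3

If $p=p(D;s)>\alpha'$, Eq. (4) gives $s/c\le(\alpha'/p)^{1/m}$. Hence, in all cases,

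$$
\min\{1,(s/c)^k\}\le\min\{1,(\alpha'/p)^{k/m}\}.
$$

The right side is nonincreasing in $p$, and $p$ is stochastically at least as large as a uniform variable. Its expectation is therefore at most

$$
\alpha'+\int_{\alpha'}^1\left(\frac{\alpha'}{t}\right)^{k/m}dt\le\frac{\alpha'}{1-m/k}=\alpha. \tag{S3}
$$

Under the slope condition, $s\,p^{1/m}$ is nondecreasing on the interval where $p>\alpha'$. The supremum in Eq. (4) is then approached at the right endpoint, where $p=\alpha'$, and it equals that endpoint. $\square$

In the background-free example the slope is $s$. The endpoint is $-\ln(0.04845)=3.027$, which is below $m=3.1$ as required.

### Proof of Theorem 4

Define the significance $Z(s)=\Phi^{-1}(1-p(D;s))$. We first show that it is increasing and concave in $s$. For a Gaussian statistic it is linear with positive slope.

For an observed Poisson count $n$,

$$
1-p=\Pr\big(\chi^2_{2n+2}\le2(b+s)\big).
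$$

This is the standard Gaussian measure $\mu$ of a centered ball of radius $\sqrt{2(b+s)}$ in $\mathbb R^{2n+2}$. Ehrhard's inequality [20] states that, for convex sets $A,B$ and $0\le t\le1$,

$$
\Phi^{-1}\big(\mu(tA+(1-t)B)\big)\ge t\,\Phi^{-1}(\mu(A))+(1-t)\,\Phi^{-1}(\mu(B)).
$$

Applied to centered balls, it shows that $Z$ is an increasing concave function of the radius. The radius is increasing and concave in $s$, so $Z$ is too. This property of the gamma distribution also follows from van Zwet's convex ordering [21].

Now suppose $\mathrm{CL}_b\le q$, so that $-Z(0)\le\Phi^{-1}(q)$. Concavity gives $sZ'(s)\le Z(s)-Z(0)$. The normal hazard rate $\lambda=\phi/(1-\Phi)$ is increasing, and $\lambda(z)=\phi(z)/(\alpha q)$. Wherever $p>\alpha'=\alpha q$ we have $Z<z$, and so

$$
-\frac{\partial\ln p}{\partial\ln s}=\lambda(Z)\,sZ'(s)\le\lambda(z)\big[z+\Phi^{-1}(q)\big]\le m .
$$

By Theorem 3, $c$ is the ordinary limit at level $\alpha q$. Since $\alpha\,\mathrm{CL}_b\le\alpha q$, we have $c\le u_{\rm CL}$. Finally, raising a threshold preserves Eq. (3), so $\max\{c,u_{\rm CL}\}$ is admissible for all data. $\square$

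The rows of the table use

$$
\big(z,\lambda(z),\Phi^{-1}(q)\big)=(1.960,\,2.338,\,0),\quad(1.722,\,2.130,\,1.036),\quad(1.655,\,2.071,\,2.054).
$$

Some restriction on the data is necessary. In the Gaussian case, $u_{\rm CL}/s\to1$ in probability as $s\to\infty$. With $c=u_{\rm CL}$ for all data, the left side of Eq. (3) would tend to one.

### Proof of Theorem 5

Let $\xi$ be an independent exponential variable of unit mean. Then $\min\{1,(s/c)^k\}=\Pr_\xi(c\le se^{\xi/k})$. With $t=se^{(\xi-a)/k}$, the left side of Eq. (3) for $c_a$ is

$$
I(s)=\mathbb E_\xi\big[\mathbf 1\{t\ge t_1\}\,H(s,\min\{t,t_2\})\big].
$$

The event $\xi>2\ln k$ has probability $k^{-2}$. Outside it, $t/s\to1$ uniformly. Put $h(s)=s\,\partial_tH(s,t)|_{t=s}>0$. A first-order expansion gives, uniformly for $s$ in a compact subset of $(0,\infty)$,

$$
\mathbb E_\xi H(s,t)=\alpha+\frac{h(s)(1-a)+o(1)}{k}. \tag{S4}
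$$

Let $a>1$. There are three ranges of $s$.

- For $t_1/2\le s\le t_2$, we have $I(s)\le\mathbb E_\xi H(s,t)$, which is below $\alpha$ for large $k$ by Eq. (S4).
- For $s>t_2$, we have $I(s)\le H(s,t_2)\le H(s,s)=\alpha$.
- For $s<t_1/2$, the bound $c_a\ge t_1$ gives $I(s)\le2^{-k}$, which is below $\alpha$ for large $k$.

Now let $a<1$, and take $s=(t_1+t_2)/2$. For large $k$, $t$ lies in $[t_1,t_2]$ except with probability at most $k^{-2}$. Equation (S4) then gives $I(s)>\alpha$. Lowering the threshold can only increase the left side of Eq. (3). $\square$

### Proof of Theorem 6

We use shared random clocks, as in coordinated weighted sampling [22]. After the table is committed, draw independent unit exponentials $\xi_j$. At each $\theta$, audit the set $J(\theta)$ of the $k$ indices with the smallest times $\xi_j/y_j(\theta)$, in that order. By memorylessness this is the sampling required in step 4. If fewer than $k$ claims are positive, nothing is audited.

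Consider a set of parameter points containing $\theta_0$. Suppose each $\theta$ in it has a $\gamma(\theta)>0$ such that

$$
\gamma\,y_j(\theta_0)\le y_j(\theta)\le\rho\gamma\,y_j(\theta_0)\quad\text{for all }j. \tag{S5}
$$

Let $\tau$ be the $k$th smallest time at $\theta_0$. At $\theta$, the $k$ members of $J(\theta_0)$ have times at most $\tau/\gamma$. Every member of $J(\theta)$ therefore has time at most $\tau/\gamma$ at $\theta$. By Eq. (S5), its time at $\theta_0$ is at most $\rho\tau$.

Condition on the first $k$ arrivals at $\theta_0$. Each remaining index arrives in $(\tau,\rho\tau]$ with probability at most $(\rho-1)\tau\,y_j(\theta_0)$. The expected number of such indices is thus at most $(\rho-1)\,\mathbb E[\tau R_{k+1}]$, where $R_{k+1}$ is the remaining claimed weight.

Given the order of arrival, $\tau$ is a sum of $k$ exponentials with rates $R_\ell\ge R_{k+1}$. Hence $\mathbb E[\tau R_{k+1}]\le k$. The whole set of points therefore adds at most $(\rho-1)k$ events to $J(\theta_0)$ in expectation.

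For Eq. (6), the coupling only rescales the table. For $M'\le M\le M''$,

$$
\left(\frac{M'}{M''}\right)^4\le\left(\frac{|t|+M'^2}{|t|+M^2}\right)^2\le1,
$$

so Eq. (S5) holds with $\rho=(M''/M')^4$. Divide $[M_1,M_2]$ into $L$ closed intervals of equal logarithmic length, each based at its left endpoint. The expected total is at most

$$
k+kL\big[(M_2/M_1)^{4/L}-1\big].
$$

Letting $L\to\infty$ gives the claim. Each audited event is showered and simulated once, and only its matrix element is reevaluated along the scan. $\square$

### Distributions, interference and general likelihoods

A histogram, or a signal with negative interference, must be controlled from both sides. This needs an extra assumption, because a rare event of enormous weight would escape any $k$ calls.

Suppose the specification fixes a sampler that covers phase space. Suppose each event contributes a vector $\mathbf Y$ of bin entries, of either sign, with Euclidean norm $\|\mathbf Y\|\le\Lambda$. The true histogram is $\mathbf s=\mathbb E\mathbf Y$.

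The agent lists $N$ vectors of norm at most $\Lambda$, with mean $\mathbf h$. The checker recomputes $k$ of them, chosen uniformly with replacement, and accepts if all agree. Define

$$
\eta=\frac1{\sqrt N}+\frac{k}{4N},\qquad
d(\mathbf s')=\frac12\max\left\{0,\ \frac{\|\mathbf h-\mathbf s'\|}{\Lambda}-\eta\right\}.
$$

**Theorem S2.** *For every agent and every $x>0$,*

$$
\Pr(\text{accept and } d(\mathbf s)\ge x\mid D)\le e^{-kx}.
$$

*Let $p(D;\mathbf s')$ be any valid $p$-value, for example a calibrated profile likelihood, and fix $0<m<k$. Exclude the point if the checker accepts and*

$$
\sup_{\mathbf s'}\,p(D;\mathbf s')\,e^{-m\,d(\mathbf s')}\le\alpha(1-m/k).
$$

*Then the true point is excluded with probability at most $\alpha$.*

*Proof.* Let $\Delta=\|N^{-1}\sum_j\mathbf Y_j-\mathbf s\|/\Lambda$. By independence, $\mathbb E\Delta\le N^{-1/2}$. Changing one event changes $\Delta$ by at most $2/N$. The bounded-differences inequality [23] then gives $\mathbb Ee^{\beta(\Delta-\mathbb E\Delta)}\le e^{\beta^2/(2N)}$. At $\beta=k/2$ this yields $\mathbb Ee^{k(\Delta-\eta)/2}\le1$.

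If a fraction $\nu$ of the table is wrong, then $\|\mathbf h-\mathbf s\|/\Lambda\le2\nu+\Delta$. Thus $d(\mathbf s)\ge x$ forces $\nu\ge x+(\eta-\Delta)/2$. The checker then accepts with probability

$$
(1-\nu)^k\le e^{-kx}\,e^{k(\Delta-\eta)/2}.
$$

Averaging over the seeds proves the first claim.

For the second, write $p=p(D;\mathbf s)$ and $\alpha'=\alpha(1-m/k)$. When $p>\alpha'$, a false exclusion requires acceptance together with $d(\mathbf s)\ge m^{-1}\ln(p/\alpha')$. Its conditional probability is therefore at most $\min\{1,(\alpha'/p)^{k/m}\}$ in all cases. Equation (S3) completes the proof. $\square$
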